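\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uw}{\underline{\omega}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\title{Deciding modular identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Jejjala and Lei trained transformers to simplify products of $q$-$\theta$ functions or of elliptic Gamma functions, with accuracies between $91\%$ and $99.96\%$ after at most ten scrambling steps. We solve this problem exactly. We prove that six families of known identities generate every multiplicative relation, up to a phase, among generalized $q$-Pochhammer symbols, multiple elliptic Gamma functions and multiple sine functions of all ranks, when the periods of each factor are independent rational linear forms in the moduli. For a fixed number of moduli, equivalence is decidable in polynomial time. For mixed products of SL$(3,\Z)$ transforms of $\theta$ and $\Gamma$, the least number of factors is given by a maximum matching, and a polynomial-time algorithm finds a shortest product. The algorithm succeeds at every scrambling depth. Its output is never longer, and is sometimes shorter, than the target used in training.
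\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric partition functions in four dimensions are assembled from the $q$-$\theta$ function and the elliptic Gamma function. The latter obeys the SL$(3,\Z)$ identity of Felder and Varchenko~\cite{FV},
\begin{equation}
\Gamma(z;\tau,\sigma)=e^{-i\pi Q(z;\tau,\sigma)}\,
\Gamma\Big(\frac z\sigma;\frac\tau\sigma,-\frac1\sigma\Big)\,
\Gamma\Big(\frac z\tau;\frac\sigma\tau,-\frac1\tau\Big),
\end{equation}
where $Q$ is cubic in $z$. This identity underlies the factorization of superconformal and lens indices~\cite{Gadde,JLLL}. Its analogues in higher rank~\cite{Nishizawa,Narukawa} govern free conformal field theories~\cite{LvL}. A few applications of such identities turn a short product into a long one that is hard to recognize.

Machine learning has been used to undo this process. Dersy, Schwartz and Zhang treated polylogarithms~\cite{DSZ}, and Shih later reached a $99.9\%$ success rate on their dilogarithm data~\cite{Shih}. For elliptic functions, the best results known to us are those of Fan, Jejjala and Lei~\cite{FJL}. On products of elliptic Gamma functions, their model is correct in $97.23\%$ of cases at scrambling depths $3$ to $6$, and in $93.02\%$ at depths $7$ to $10$. They list mixed expressions, higher ranks and multiple sine functions as future directions. Their approach also leaves open whether the identities used are complete, and whether the targets are as short as possible.

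On the mathematical side, the closest work is that of Felder, Henriques, Rossi and Zhu~\cite{FHRZ}. They attach a Gamma function to a pair of rational planes, locate its zeros and poles in the wedges between the planes, and prove a three-term relation for triples of planes. Identities attached to cones in higher rank were obtained by Winding~\cite{Winding} and Morain~\cite{Morain}. See~\cite{Gray} for a recent arithmetic application of the cocycle relations, and~\cite{LeiLi} for an approach to modularity in Mellin space. These works construct or apply identities. We are not aware of an earlier proof that no further identities exist, or of an algorithm for shortest products.

In this work we prove the following results.
\begin{itemize}
\item The standard identities are complete in all ranks, including for expressions that mix ranks and contain multiple sine functions (Theorem~\ref{thm:complete}).
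\item Equality up to a phase is decidable in polynomial time when the number of moduli is fixed (Theorem~\ref{thm:decide}).
\item For products of SL$(3,\Z)$ transforms of $\theta$ and $\Gamma$, there is an exact formula for the least number of factors (Theorem~\ref{thm:length}). A shortest product can be recovered in polynomial time from any equivalent product of $\theta$ and $\Gamma$ functions (Theorem~\ref{thm:algorithm}). This solves the symbolic tasks of~\cite{FJL} without error at any depth.
\end{itemize}

The proofs borrow several ideas. The picture of a Gamma function as a pair of planes is from~\cite{FHRZ}. Absorbing multiplication formulas into periodic weight functions is standard for Shintani cocycles~\cite{Hill}. Our normal form is modelled on the Solomon--Tits basis of the Steinberg module~\cite{Solomon}, a module that also governs polylogarithm identities~\cite{CRR}. We extract its coefficients by alternating sums around a flag, as Varchenko and Gelfand do for hyperplane arrangements~\cite{VG}. What we need of these ideas is proved below.

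Section~\ref{sec:functions} introduces the functions, their identities and their divisors. Section~\ref{sec:complete} proves completeness and gives the equivalence test. Section~\ref{sec:simplify} solves the simplification problem and compares the outcome with~\cite{FJL}. Section~\ref{sec:discussion} states what remains open, and Appendix~\ref{app:phase} gives a formula for the phase.

\section{Generalized $q$-Pochhammer symbols and their identities}
\label{sec:functions}

\subsection{Factors and expressions}

Let $V\cong\Q^d$ be the space of rational linear forms in complex moduli $t=(t_1,\dots,t_d)$. We call $t$ \emph{generic} if no nonzero form vanishes at $t$ and $\im(\alpha/\beta)\neq0$ for all linearly independent $\alpha,\beta\in V$. This excludes only countably many real hypersurfaces, so generic points are dense. At a generic point we identify a form with its value.

A \emph{frame} of level $m\ge0$ is a tuple $f=(\omega_0|\uw)=(\omega_0|\omega_1,\dots,\omega_m)$ of linearly independent elements of $V$. Its lattice is $L_f=\Z\omega_0+\dots+\Z\omega_m$. For $v\in V$ put
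\begin{equation}\label{eq:args}
\zeta=\frac{z-v}{\omega_0},\qquad \tau_j=\frac{\omega_j}{\omega_0},\qquad
x=e^{2\pi i\zeta},\qquad q_j=e^{2\pi i\tau_j}.
\end{equation}
When all $|q_j|<1$, the generalized $q$-Pochhammer symbol is
\[
(x;\underline q)_\infty=\prod_{k_1,\dots,k_m\ge0}\big(1-xq_1^{k_1}\cdots q_m^{k_m}\big).
\]
It extends to $|q_j|>1$ by the rule $(x;\dots,q_j,\dots)_\infty=(x/q_j;\dots,1/q_j,\dots)_\infty^{-1}$. Our basic factor is
\begin{equation}\label{eq:E}
E(v;f)=(x;\underline q)_\infty^{(-1)^{m-1}}
=\exp\sum_{n\ge1}\frac{x^n}{n\prod_{j=1}^m(q_j^n-1)} .
\end{equation}
It is meromorphic in $z$. The series holds for $|x|<1$, whatever the signs of $\im\tau_j$.

The multiple elliptic Gamma function~\cite{Nishizawa} is
\begin{equation}\label{eq:G}
G(v;f):=G_{m-1}(\zeta|\tau_1,\dots,\tau_m)=\frac{E(v;\omega_0|\uw)}{E(v;-\omega_0|\uw)} .
\end{equation}
Levels $1$ and $2$ give $\theta(\zeta;\tau_1)$ and $\Gamma(\zeta;\tau_1,\tau_2)$, and level $0$ gives $-1/x$. Write $f^{(k)}$ for the frame obtained from $f$ by exchanging $\omega_0$ and $\omega_k$. For $m\ge1$, Narukawa's product formula~\cite{Narukawa} expresses the multiple sine function $S_{m+1}(z-v|\omega_0,\dots,\omega_m)$ as $\prod_{k=0}^mE(v;f^{(k)})^{(-1)^{m-1}}$ times the exponential of a polynomial in $z$. All three families are therefore products of the factors~\eqref{eq:E}, up to a phase.

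An \emph{expression} is an element of the free abelian group $\cA$ on symbols $\langle v;f\rangle$. It stands for the corresponding product of the functions $E(v;f)$. Rational multiples of $z$ are included by rescaling $v$ and $f$. Since the arguments~\eqref{eq:args} are ratios, one modulus can be set to $1$. The setting of~\cite{FJL} is $t=(\tau,\sigma,1)$.

\subsection{The standard identities}

The following identities are known~\cite{FV,FVmult,Nishizawa,Narukawa}. Dots denote periods that do not change.
\begin{itemize}
\item \textbf{Symmetry and periodicity}: $\langle v;f\rangle$ is unchanged by permutations of $\omega_1,\dots,\omega_m$, by $v\to v+\omega_0$, and by $\omega_1\to\omega_1+\omega_0$.
\item \textbf{Shift}: $\langle v-\omega_1;\omega_0|\omega_1,\dots\rangle=\langle v;\omega_0|\omega_1,\dots\rangle+\langle v;\omega_0|\dots\rangle$.
\item \textbf{Inversion}: $\langle v;\omega_0|\omega_1,\dots\rangle=-\langle v+\omega_1;\omega_0|-\omega_1,\dots\rangle$.
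\item \textbf{Three-term relation}:
\[
\langle v;\omega_0|\omega_1,\omega_2,\dots\rangle
=\langle v;\omega_0|\omega_1-\omega_2,\omega_2,\dots\rangle
+\langle v;\omega_0|\omega_1,\omega_2-\omega_1,\dots\rangle .
\]
\item \textbf{Multiplication}: for $n\ge1$ and $0\le j\le m$,
\[
\langle v;\dots,\omega_j,\dots\rangle=\sum_{k=0}^{n-1}\langle v-k\omega_j;\dots,n\omega_j,\dots\rangle .
\]
\item \textbf{Modularity}: the expression that represents $\prod_{k=0}^mG(v;f^{(k)})$ is zero.
\end{itemize}
Let $\cR\subset\cA$ be the subgroup generated by these relations. We write $F\simeq F'$ if $F-F'\in\cR$, and call such expressions \emph{equivalent}.

The first five families hold exactly for the functions $E$ at every generic $t$. Multiplication with $j=0$ follows from~\eqref{eq:E} by summing over $n$-th roots of unity. Each of the others is an elementary identity for the rational function $x/\prod_j(q_j-1)$, applied to every term of the series. Modularity holds up to a phase. Narukawa's theorem~\cite[Theorem 7]{Narukawa} states that, when no ratio $\omega_j/\omega_k$ with $j\ne k$ is real,
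\begin{equation}\label{eq:narukawa}
\prod_{k=0}^mG(v;f^{(k)})=\exp\Big[-\frac{2\pi i}{(m+1)!}B_{m+1,m+1}(z-v|\omega_0,\dots,\omega_m)\Big].
\end{equation}
The multiple Bernoulli polynomials are defined by
\[
\frac{s^re^{ws}}{\prod_{j=1}^r(e^{\omega_js}-1)}=\sum_{n\ge0}B_{r,n}(w|\omega_1,\dots,\omega_r)\frac{s^n}{n!}.
\]
For $m=0$, equation~\eqref{eq:narukawa} reads $-1/x=e^{-2\pi i(\zeta-1/2)}$.

\subsection{Divisors}

Fix a generic $t$. All zeros and poles of an expression $F$ lie at points $z=u\in V$. Let $D_F(u)\in\Z$ be the order of $F$ at such a point. For a single factor, $D$ is supported on $v+L_f$. At $u=v+\sum_jn_j\omega_j$, set
\[
s_j=\sgn(n_j-\tfrac12),\qquad \epsilon_j=\sgn\im\tau_j .
\]
In the product defining $(x;\underline q)_\infty$, an index with $\epsilon_j=1$ contributes the points $n_j\le0$. An index with $\epsilon_j=-1$ contributes the points $n_j\ge1$ and inverts the product. The order of $(x;\underline q)_\infty$ is thus $\prod_j(\epsilon_j-s_j)/2$, which gives
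\begin{equation}\label{eq:div}
D_E(u)=-\prod_{j=1}^m\frac{s_j-\epsilon_j}{2},\qquad
D_G(u)=\prod_{j=1}^m\frac{s_j+\epsilon_j}{2}-\prod_{j=1}^m\frac{s_j-\epsilon_j}{2}.
\end{equation}

\section{Completeness of the modular identities}
\label{sec:complete}

\begin{theorem}\label{thm:complete}
For an expression $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] At one generic $t$, the function $F$ has no zeros or poles in $z$.
\item[(b)] $F\in\cR$.
\item[(c)] There is a polynomial $P\in\Q(t)[z]$ such that $F=e^{-2\pi iP}$ at every generic $t$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:functions} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is clear. To prove (a)$\Rightarrow$(b), we put the factors of highest level into a normal form. We then read off the coefficients of this form from the distant zeros and poles.

\subsection{Reduction to normal form}

Let $\cA_m$ be generated by the symbols of level at most $m$, with $\cA_{-1}=0$. Fix $m$, and write $\equiv$ for equality modulo $\cR+\cA_{m-1}$. By periodicity and the shift identity, the class of a level $m$ symbol $\langle v;f\rangle$ depends on $v$ only modulo $L_f$.

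Fix a subspace $W\subset V$ of dimension $m+1$. A \emph{weight} is a finite integer combination of indicator functions $\one_{v+L}$, where $v\in V$ and $L$ is a lattice spanning $W$. Let $\phi$ be a weight and $f$ a frame spanning $W$. Rescale the vectors of $f$ by positive rationals to obtain a frame $\tilde f$ such that $\phi$ is invariant under $L_{\tilde f}$. Define the classes
\begin{equation}\label{eq:bracket}
[\phi;f]=\sum_{v\in V/L_{\tilde f}}\phi(v)\,\langle v;\tilde f\rangle,\qquad
\{\phi;\omega_0|\uw\}=[\phi;\omega_0|\uw]-[\phi;-\omega_0|\uw].
\end{equation}
The sum is finite. Two choices of $\tilde f$ have a common multiple, vector by vector, so by the multiplication identity they give the same class. Both brackets are additive in $\phi$, and $\langle v;f\rangle\equiv[\one_{v+L_f};f]$.

Both brackets obey the following rules.
\begin{enumerate}
\item[(i)] They are unchanged by a positive rational rescaling of any vector, and by permutations of $\omega_1,\dots,\omega_m$.
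\item[(ii)] They change sign under $\omega_j\to-\omega_j$ for $j\ge1$.
\item[(iii)] They are unchanged by $\omega_j\to\omega_j+c\,\omega_0$ for $j\ge1$ and $c\in\Q$.
\item[(iv)] They satisfy the three-term relation.
\end{enumerate}
Modularity gives one more rule:
\begin{enumerate}
\item[(v)] $\sum_{k=0}^m\{\phi;f^{(k)}\}\equiv0$.
\end{enumerate}
Rule (i) follows from the definition and symmetry, and it reduces (iii) to the case $c=\pm1$. For (ii)--(v), multiply all vectors by one sufficiently divisible integer. All frames in the rule then have the same lattice, and the corresponding standard identity applies to each term of~\eqref{eq:bracket}.

Choose a basis $e_0,\dots,e_m$ of $W$. The \emph{height} $\hgt w$ of a nonzero $w\in W$ is the index of its last nonzero coordinate, and $w$ is \emph{monic} if that coordinate is $1$. We call a frame \emph{reduced} if
\begin{itemize}
\item all its vectors are monic,
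\item $\hgt\omega_1<\dots<\hgt\omega_m$, and
\item the coordinate with index $\hgt\omega_0$ vanishes in each of $\omega_1,\dots,\omega_m$.
\end{itemize}
The heights in a reduced frame are then a permutation of $0,\dots,m$.

\begin{lemma}\label{lem:normal}
Every $F\in\cA_m$ can be written as a finite sum
\begin{equation}\label{eq:normal}
F\equiv\sum_W\Big(\sum_f[\psi_f;f]+\sum_{f:\ \hgt\omega_0<m}\{\phi_f;f\}\Big),
\end{equation}
where $f$ runs over reduced frames of $W$.
\end{lemma}

\begin{proof}
Consider a bracket of either kind. By (iii), clear the coordinate with index $\hgt\omega_0$ from $\omega_1,\dots,\omega_m$. If two of these vectors have the same height, make both monic by (i) and (ii), and apply (iv). In both resulting terms the sum of the heights is smaller, and the cleared coordinate is still zero. The process therefore stops. After rescaling and reordering, we have a sum of brackets on frames $(\pm\omega_0|\uw)$ with $(\omega_0|\uw)$ reduced. The line $\Q\omega_0$ has not changed.

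Apply this procedure to each level $m$ symbol of $F$. Remove the minus signs using $[\phi;-\omega_0|\uw]=[\phi;\omega_0|\uw]-\{\phi;\omega_0|\uw\}$.

It remains to remove the curly brackets with $\hgt\omega_0=m$. In such a frame, every $\omega_k$ with $k\ge1$ has height less than $m$. Rule (v) replaces the bracket by curly brackets whose first vectors are these $\omega_k$. Reduce them by the same procedure, using $\{\phi;-\omega_k|\dots\}=-\{\phi;\omega_k|\dots\}$ where needed.
\end{proof}

\subsection{Independence of the normal forms}

\begin{lemma}\label{lem:indep}
If $D_F=0$ at one generic $t$, then all the weights $\psi_f,\phi_f$ in~\eqref{eq:normal} vanish.
\end{lemma}

\begin{proof}
Choose representatives of the brackets. Elements of $\cR$ have zero divisor. Hence the right side of~\eqref{eq:normal}, plus some element of $\cA_{m-1}$, has zero divisor. Fix $W$ and $u\in V$. For each frame $f$ of $W$ that occurs, let $a^f_0,\dots,a^f_m\in W^*$ be its dual basis.

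\emph{Step 1: the divisor far away.} Every other factor is supported on a set $v+W'$ with $W\not\subset W'$. Take $y\in W$ outside these finitely many subspaces $W'$, with all $a_j^f(y)\ne0$. The line $u+\Q y$ meets each $v+W'$ at most once. Evaluate~\eqref{eq:div} at $u+ny$, with $n$ large and sufficiently divisible. Writing $s^f_j=\sgn a_j^f(y)$, we obtain
\begin{equation}\label{eq:far}
-\sum_f\psi_f(u)\prod_{j=1}^m\frac{s_j^f-\epsilon_j^f}2
+\sum_f\phi_f(u)\Big(\prod_{j=1}^m\frac{s^f_j+\epsilon^f_j}2-\prod_{j=1}^m\frac{s^f_j-\epsilon^f_j}2\Big)=0 .
\end{equation}
The left side is constant on each open cone cut out by the hyperplanes $a_j^f=0$. Thus~\eqref{eq:far} holds for every $y\in W$ off these hyperplanes.

As polynomials in the signs $s_j^f$, the coefficients of $\psi_f(u)$ and $\phi_f(u)$ have degrees $m$ and $m-1$. Their leading parts are, respectively,
\begin{equation}\label{eq:leading}
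-2^{-m}s_1^f\cdots s_m^f
\qquad\text{and}\qquad
2^{1-m}\sum_{j=1}^m\epsilon_j^f\prod_{1\le l\le m,\ l\ne j}s_l^f .
\end{equation}

\emph{Step 2: alternating sums.} Fix one reduced frame $f$ that occurs, and let $k$ be $0$ or $1$. If $k=1$, assume $\hgt\omega_0<m$. Define the flag
\[
U_0=\Q\omega_0,\qquad U_i=U_{i-1}+\Q\,\omega_{m-i+1}\quad(1\le i\le m).
\]
For each of our finitely many covectors $a$, let $i(a)$ be the least $i\ge k$ with $a|_{U_i}\neq0$. Choose $y_k\in U_k$ such that $a(y_k)\ne0$ whenever $i(a)=k$. Choose $y_i\in U_i\setminus U_{i-1}$ for $i>k$. For signs $\eta_{k+1},\dots,\eta_m$, with $\eta_k=1$, and for a small rational $\rho>0$, put $y(\eta)=\sum_{i\ge k}\eta_i\rho^{\,i}y_i$. Then
\[
\sgn a(y(\eta))=\eta_{i(a)}\sgn a(y_{i(a)}).
\]
For a function $g$ of $y$, define
\[
J_k(g)=2^{k-m}\sum_\eta\eta_{k+1}\cdots\eta_m\;g(y(\eta)).
\]
Consider a product of at most $m-k$ distinct signs $s_j^{f'}$, $j\ge1$, from one reduced frame $f'$. Its image under $J_k$ is $\pm1$ if the indices $i(a_j^{f'})$ are exactly $k+1,\dots,m$. Otherwise its image is zero.

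In the first case, for each $i\ge k$, the $m-i$ covectors of index greater than $i$ are independent and vanish on $U_i$. Their common kernel is therefore $U_i$. So each $U_i$ with $i\ge k$ is spanned by a subset of $f'$ that contains $\omega_0'$.

\emph{Step 3: only $f$ contributes.} We claim that this last property forces $f'=f$, provided that $\hgt\omega_0'<m$ when $k=1$.

If $k=0$, then $\omega_0'\in\Q\omega_0$. If $k=1$, then $\hgt\omega_m=m$, so the vectors of height less than $m$ in $U_1$ lie in $\Q\omega_0$. In both cases $\omega_0'=\omega_0$, because both vectors are monic. It follows that $\hgt\omega'_j=\hgt\omega_j$ for all $j$.

A combination of vectors of distinct heights has the largest height that occurs in it. For $j\ge1$, the space $U_{m-j+1}$ contains $\omega_j$ and is spanned by a subset of $f'$, so it contains $\omega_j'$. Write $\omega_j'=\alpha_0\omega_0+\sum_{l\ge j}\alpha_l\omega_l$. The coordinate with index $\hgt\omega_0$ gives $\alpha_0=0$. Comparing heights gives $\alpha_l=0$ for $l>j$. Since both vectors are monic, $\omega_j'=\omega_j$, which proves the claim.

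Now apply $J_0$ to~\eqref{eq:far}. Since $i(a_j^f)=m-j+1$, exactly one monomial survives, namely $s_1^f\cdots s_m^f$. By~\eqref{eq:leading}, $\psi_f(u)=0$. This holds for every $f$, so only the second sum in~\eqref{eq:far} remains. Apply $J_1$ to it. The only surviving monomial is $s_1^f\cdots s^f_{m-1}$, so $\phi_f(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $F\in\cA_m$ satisfy (a). By Lemmas~\ref{lem:normal} and~\ref{lem:indep}, $F\simeq F'$ for some $F'\in\cA_{m-1}$. This $F'$ again satisfies (a). Descending to $\cA_{-1}=0$ gives $F\in\cR$.
\end{proof}

The scrambling moves of~\cite{FJL} do not form a complete list. They change the lattice of a factor only by scaling it by a power of $2$. They therefore preserve separately the divisor of each class of lattices related by such scalings. In particular they cannot produce $\Gamma(z;\tau,\sigma)=\Gamma(z;2\tau,\sigma)\Gamma(z+\tau;2\tau,\sigma)$.

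\subsection{Deciding equivalence}

The \emph{size} of an expression is the number of bits needed to write its exponents and the coordinates of its vectors. We use two published results.
\begin{itemize}
\item A system of rational linear inequalities with an integer solution has one whose size is bounded by an explicit polynomial in the size of the system~\cite[\S17.1]{Schrijver}.
\item In fixed dimension, the integer points of a rational polytope can be counted in polynomial time~\cite{Barvinok}.
\end{itemize}

\begin{theorem}\label{thm:decide}
For fixed $d$, one can decide whether two expressions are equivalent in deterministic time polynomial in their size.
\end{theorem}

\begin{proof}
Let $F$ be their difference, with $n$ distinct symbols. By Theorem~\ref{thm:complete}, it suffices to test whether $D_F=0$ at one generic $t$. After clearing denominators, all vectors lie in $\Z^d$.

The product of all the quantities $\im(\omega_j\overline{\omega_0})$, $j\ge1$, in $F$ is a nonzero polynomial of degree at most $2dn$ in the $2d$ real coordinates of $t$. Search the grid $\{0,\dots,2dn\}^{2d}$ for a point where it is nonzero. The signs $\epsilon_j$ at this point are shared by nearby generic points. By~\eqref{eq:div},
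\[
D_F=\sum_{i=1}^n\mu_i\one_{K_i},\qquad \mu_i\in\Z .
\]
Here $K_i$ consists of the points $v+\sum_jn_j\omega_j$ of the $i$-th symbol with all $n_j\in\Z$ and with $\epsilon_j(n_j-\frac12)<0$ for $j\ge1$.

Complete each frame to a basis of $V$ using coordinate vectors. Let $M$ be the product of the absolute determinants of these bases. For $u\in\Z^d$, membership in $K_i$ depends only on $u$ modulo $M$ and on the signs ($+$, $0$ or $-$) of the coordinates of $u-v$ in the $i$-th basis. Prescribe a residue $u_0$ and all these signs. With $u=u_0+Mu'$, this is a system of linear inequalities of polynomial size in the integer vector $u'$. By the first cited result, we can compute an integer $R$ with polynomially many digits such that, if $D_F\ne0$, then $D_F$ is nonzero somewhere in the box $\mathcal B=[-R,R]^d$.

Thus $D_F=0$ if and only if
\[
\sum_{u\in\mathcal B\cap\Z^d}D_F(u)^2=\sum_{i,l}\mu_i\mu_l\,\#(K_i\cap K_l\cap\mathcal B)
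\]
vanishes. In the coordinates $n_j$ of the two symbols, each term counts the integer points of a rational polytope of dimension at most $2d$. The second cited result computes these $n^2$ numbers in polynomial time.
\end{proof}

\section{Simplifying modular functions}
\label{sec:simplify}

We now take $t=(\tau,\sigma,1)$ and consider products of $\theta$ and $\Gamma$, that is, of the functions~\eqref{eq:G} at levels $1$ and $2$. Let $\Lambda=\Z\tau+\Z\sigma+\Z$. A \emph{standard factor} of \emph{charge} $c\in\Q_{>0}$ is one of the functions
\begin{equation}\label{eq:standard}
\Gamma\Big(\frac{cz-v}{\omega_0};\frac{\omega_1}{\omega_0},\frac{\omega_2}{\omega_0}\Big)^{\pm1},
\qquad
\theta\Big(\frac{cz-v}{\omega_0};\frac{\omega_2}{\omega_0}\Big)^{\pm1},
\end{equation}
where $v\in\Lambda$ and $(\omega_0,\omega_1,\omega_2)$ is a basis of $\Lambda$. Negative charges are covered by reversing the signs of $v$ and of the basis. The \emph{length} of a product is its number of factors, counted with multiplicity.

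The targets in~\cite{FJL} are standard products. Their scrambled forms need not be, because duplication introduces shifts $v\notin\Lambda$ when it is applied to general rational factors and, in all cases, replaces $z$ by $z/2$ together with half-period shifts. We therefore allow arbitrary products of $\theta$ and $\Gamma$ as input.

\subsection{Factors as edges of a graph}

A \emph{direction} is a primitive integer covector $a=(a(\tau),a(\sigma),a(1))$ whose first nonzero entry is positive. By Theorem~\ref{thm:complete}, we may work at any one generic point. We take $\sigma=i$ and $\tau=-\delta^2-i\delta$, with $\delta>0$ transcendental. In the basis $(\tau,\sigma,1)$,
\begin{equation}\label{eq:xi}
\im(\alpha\bar\beta)=\det(\xi,\alpha,\beta),\qquad \xi=(1,\delta,\delta^2),
\end{equation}
so this point is generic. Each argument below involves finitely many directions, and we take $\delta$ so small that $a(\xi)>0$ for all of them.

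Consider any level $2$ factor $G(v;f)$. Let $a_0,a_1,a_2$ be the dual basis of $f$, and put $\kappa=\sgn\det(\omega_1,\omega_2,\omega_0)$. By~\eqref{eq:div}, the divisor on $v+L_f$ is $\frac12(\epsilon_2s_1+\epsilon_1s_2)$. By~\eqref{eq:xi}, $\epsilon_2=\kappa\sgn a_1(\xi)$ and $\epsilon_1=-\kappa\sgn a_2(\xi)$. Therefore
\begin{equation}\label{eq:edge}
D_G=\kappa\,\one_{v+L_f}\,\big(\one_{H_1}-\one_{H_2}\big),
\end{equation}
where $H_j$ is the open half-space bounded by the plane $n_j=\frac12$ into which $\xi$ points. This is the wedge description of~\cite{FHRZ}.

By the shift identity, a $\theta$ factor is a quotient of two $\Gamma$ factors with the same $H_2$. Its divisor also has the form~\eqref{eq:edge}, with two parallel planes one lattice step apart. Hence every product of $\theta$ and $\Gamma$ has a divisor $D_F=\sum_ah_a$, summed over directions, with
\begin{equation}\label{eq:ha}
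h_a=\sum_i\mu_i\,\one_{C_i}\,\one_{\{a>\gamma_i\}} .
\end{equation}
Here $\mu_i\in\Z$, $\gamma_i\in\Q$, and each $C_i$ is a coset of a lattice of rank three.

\begin{lemma}\label{lem:separate}
Each function $h_a$ is determined by $D_F$.
\end{lemma}

\begin{proof}
Suppose $\sum_ah_a=0$, and fix $a$ and $u\in V$. Let $L$ be a lattice of rank three that preserves all the cosets. Choose $y\in L$ with $a(y)=0$ and $a'(y)\neq0$ for the other directions $a'$ that occur. Choose $w\in L$ with $a(u+w)$ smaller than every $\gamma_i$ in $h_a$. For large $n$, each $h_{a'}$ takes the same value at $u+ny$ and at $u+w+ny$. The values of $h_a$ at these two points are $h_a(u)$ and $0$. Subtracting gives $h_a(u)=0$.
\end{proof}

A \emph{cut} is a triple $p=(c,a,k)$ consisting of a charge, a direction and an integer. Let $\chi_p$ be the indicator function of $\{u\in\Lambda/c:\ a(cu)\ge k\}$. Two cuts $(c,a,k)$ and $(c,a',k')$ of the same charge are \emph{adjacent} if either
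\begin{itemize}
\item the cross product $a\times a'$ is primitive, or
\item $a=a'$ and $|k-k'|=1$.
\end{itemize}

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(i)] The divisors of standard factors are exactly the functions $\chi_p-\chi_{p'}$ with $p,p'$ adjacent.
\item[(ii)] The functions $\chi_p$ are linearly independent.
\item[(iii)] Any two cuts of the same charge have a common neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two covectors extend to a basis of the dual lattice $\Lambda^*$ exactly when their cross product is primitive. So by~\eqref{eq:edge}, every standard factor has a divisor of the stated form.

Conversely, suppose $a\times a'$ is primitive. Extend $(a,a')$ to a basis of $\Lambda^*$ with determinant $1$, and let $(\omega_1,\omega_2,\omega_0)$ be its dual basis. With $v=(k-1)\omega_1+(k'-1)\omega_2$, the $\Gamma$ function in~\eqref{eq:standard} has divisor $\chi_{(c,a,k)}-\chi_{(c,a',k')}$. For $\chi_{(c,a,k)}-\chi_{(c,a,k+1)}$, use the $\theta$ function in~\eqref{eq:standard}. Take $a(v)=k$, and take a basis $\omega_0,\omega_2$ of $\Lambda\cap\ker a$ with $\im(\omega_2/\omega_0)>0$.

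(ii) By the proof of Lemma~\ref{lem:separate}, we may fix the direction $a$. Choose $e\in\Lambda$ with $a(e)=1$, and a primitive $w\in\Lambda\cap\ker a$. Put
\begin{equation}\label{eq:probe}
u_c(k)=\frac{ke+w}{c},\qquad k\in\Z .
\end{equation}
The vector $ke+w$ is primitive, so $u_c(k)\in\Lambda/c'$ exactly when $c'/c\in\Z$. Let $h=\sum_{c',k}\beta(c',a,k)\chi_{(c',a,k)}$ contain no charge larger than $c$. Then
\begin{equation}\label{eq:jump}
\beta(c,a,k)=h(u_c(k))-h(u_c(k-1)).
\end{equation}
Taking the charges in decreasing order shows that $h$ determines $\beta$.

(iii) Let $M$ be the intersection of $\Lambda^*$ with a rational plane containing the two directions $a$ and $a'$. Choose a direction $b$ with $\Lambda^*=M\oplus\Z b$. Both $a$ and $a'$ are primitive in $M$. So both $(a,b)$ and $(a',b)$ extend to bases of $\Lambda^*$, and $(c,b,0)$ is a common neighbour.
\end{proof}

A standard product is thus a collection of directed edges between cuts. Its divisor is $\sum_p\beta(p)\chi_p$, where $\beta(p)$ is the number of edges leaving $p$ minus the number entering it. We call $\beta$ the \emph{cut vector}. By Theorem~\ref{thm:complete} and Lemma~\ref{lem:graph}(ii), two standard products are equivalent if and only if they have the same cut vector.

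\subsection{Shortest products}

List each cut $p$ exactly $|\beta(p)|$ times, with the sign of $\beta(p)$. Within each charge, the positive and negative entries are equal in number. Let $N$ be the total number of positive entries. Let $\nu$ be the size of a maximum matching between positive and negative entries, where only adjacent cuts may be matched.

\begin{theorem}\label{thm:length}
The least length of a standard product with cut vector $\beta$ is
\begin{equation}
2N-\nu .
\end{equation}
If the $2N$ entries have distinct directions, then no equivalent product of $\theta$ and $\Gamma$ is shorter, even when non-standard factors are allowed.
\end{theorem}

\begin{proof}
Use one factor for each of the $\nu$ matched pairs. Pair the remaining entries within each charge, and join each pair by two factors using Lemma~\ref{lem:graph}(iii). This product has length $2N-\nu$.

Conversely, any directed multigraph with net outflow $\beta$ contains $N$ edge-disjoint paths that pair the positive entries with the negative ones. The paths of length one form a matching, so there are at most $\nu$ of them. The graph therefore has at least $2N-\nu$ edges.

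For the second statement, take any equivalent product. Draw a graph whose vertices are directions. Each $\Gamma$ factor gives a directed edge, labelled by its coset as in~\eqref{eq:edge}. At a vertex $a$, form the sum of the indicator functions of the outgoing labels minus those of the incoming labels. This periodic function agrees with $h_a$ where $a$ is large, because $\theta$ factors contribute nothing there. By Lemma~\ref{lem:separate}, the sum is $\pm\one_{\Lambda/c}$ at the $2N$ given directions, which we call \emph{terminals}. It is zero at all other vertices. An edge labelled $\Lambda/c$ comes from a standard factor, so its endpoints have primitive cross product.

We show by induction on $N$ that every labelled graph with these properties has at least $2N-\nu$ edges. The case $N=0$ is trivial. A leaf must be a terminal, and its edge is labelled $\Lambda/c$, where $c$ is its charge.

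Suppose that a leaf is joined to a terminal of the same charge and opposite sign. Deleting that edge lowers $N$ by one and lowers $\nu$ by at least one. Suppose instead that two leaves of the same charge and opposite signs have a common neighbour. Deleting both their edges lowers $N$ by one and does not raise $\nu$. In either case the bound follows by induction.

Now assume that neither case occurs. Let $a$ be a terminal joined to $l\ge1$ leaves. The signed sum over its other edges equals $\sum_cn_c\one_{\Lambda/c}$, formed from the terms of $a$ and of these leaves. No two of these terms cancel, so $\sum_c|n_c|=l+1\ge2$.

The functions $\one_{\Lambda/c}$ are linearly independent, as evaluation at the points~\eqref{eq:probe} shows. So this sum is nonzero. It is also not $\pm\one_C$ for a coset $C=v+L$. Such a coset would be invariant under GL$(\Lambda)$. Invariance of $L$ forces $L=\Lambda/c$ for some $c$, and then $(g-1)v\in L$ for all elementary matrices $g$ forces $v\in L$. This contradicts linear independence.

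Hence $a$ has at least two edges that do not go to leaves. In particular, no two leaves are joined. Assign to each leaf both ends of its edge. Assign to every other terminal its own ends of two edges that do not go to leaves. No end is assigned twice, so the graph has at least $2N$ edges.
\end{proof}

If the output should contain only $\Gamma$ functions, omit the second kind of adjacency. The proof is unchanged.

\subsection{Algorithm and verification}

It remains to recover $\beta$ from a scrambled expression. Algorithm~\ref{alg:simplify} does this by applying~\eqref{eq:jump} to the functions $h_a$. It never searches through sequences of identities.

\begin{algorithm}[ht]
\caption{Shortest standard product}\label{alg:simplify}
\begin{algorithmic}[1]
\Procedure{Simplify}{product $F$, finite set of charges $\mathcal C$, length bound $K$}
\State Compute the functions $h_a$ from~\eqref{eq:edge}, and set $\beta\gets0$
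\For{each direction $a$ of $F$, and each $c\in\mathcal C$ in decreasing order}
\State Let $\gamma_-,\gamma_+$ be the least and greatest thresholds $\gamma_i$ in $h_a$
\State Define $j(k)=h_a(u_c(k))-h_a(u_c(k-1))$
\State Find the integers $k\in[c\gamma_-,c\gamma_++1]$ with $j(k)\ne0$, and set $\beta(c,a,k)\gets j(k)$
\State \Return \textsc{none} as soon as $\sum_p|\beta(p)|>2K$
\State $h_a\gets h_a-\sum_k\beta(c,a,k)\,\chi_{(c,a,k)}$
\EndFor
\State \Return \textsc{none} if $\beta$ has nonzero sum over some charge
\State Build $F_{\min}$ from a maximum matching, as in Theorem~\ref{thm:length}
\State \Return $F_{\min}$ if its length is at most $K$ and $F_{\min}\simeq F$, and \textsc{none} otherwise
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Let $F$ be any product of $\theta$ and $\Gamma$. If $F$ is equivalent to a standard product of length at most $K$ with charges in $\mathcal C$, then Algorithm~\ref{alg:simplify} returns a shortest standard product equivalent to $F$. Otherwise it returns \textsc{none}. Equivalent inputs give identical outputs. The running time is polynomial in $K$ and in the sizes of $F$ and $\mathcal C$.
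\end{theorem}

\begin{proof}
Suppose that such a product exists, with cut vector $\beta$. Then $\sum_p|\beta(p)|\le2K$. By Lemma~\ref{lem:separate},
\[
h_a=\sum_{c,k}\beta(c,a,k)\,\chi_{(c,a,k)}
\]
for every $a$. In particular, every direction of $\beta$ occurs in $F$.

When the loop reaches $c$, the larger charges have been subtracted. So $j(k)=\beta(c,a,k)$ by~\eqref{eq:jump}. Below the interval in line 6, $j$ is zero. Above that interval, $j$ is periodic and has finite support, so it is zero there too. The loop therefore recovers $\beta$, and $F_{\min}$ is shortest by Theorem~\ref{thm:length}. With fixed rules for breaking ties, $F_{\min}$ depends only on $\beta$. If no such product exists, the test in line 12 ensures that the output is \textsc{none}.

For the running time, note that $u_c(k)\in C_i$ is a system of linear congruences in $k$. Its solutions form an empty set or one residue class. Thus $j$ is an integer combination of polynomially many indicator functions of residue classes cut off at a threshold. For any interval $I$, we can compute $\sum_{k\in I}j(k)^2$ by expanding the square and intersecting pairs of classes with the Euclidean algorithm. This sum vanishes exactly when $j$ vanishes on $I$. Bisection then finds each $k$ with $j(k)\ne0$ using $O(\log|I|)$ such sums. At most $2K+1$ values of $k$ are ever found.

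The matching takes polynomial time~\cite{HK}, and so do the basis completions in Lemma~\ref{lem:graph}~\cite[Ch.~5]{Schrijver}. Line 12 takes polynomial time by Theorem~\ref{thm:decide}.
\end{proof}

When $F$ is known to be a scrambled standard product, line 12 can be skipped. The algorithm then uses only integer linear algebra and one matching.

\subsection{Results}

Every scrambling move in~\cite{FJL} holds up to a phase, so it preserves the divisor. Theorems~\ref{thm:complete} and~\ref{thm:algorithm} then give the following statement.

\begin{corollary}\label{cor:benchmark}
Let $F$ be obtained from a standard product of length $\ell\le K$, with charges in $\mathcal C$, by inserting any number of cancelling pairs and applying any number of the scrambling moves of~\cite{FJL}. Then Algorithm~\ref{alg:simplify} returns a product equivalent to $F$ of length at most $\ell$.
\end{corollary}

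Table~\ref{tab:compare} compares this guarantee with the published accuracies.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Task & Depth & Accuracy in~\cite{FJL} & Algorithm~\ref{alg:simplify}\\
\midrule
$\theta$, SL$(2,\Z)$ moves & $3$--$5$ & $99.96\%$ & always correct\\
$\theta$, SL$(2,\Z)$ moves & $6$--$10$ & $99.87\%$ & always correct\\
$\theta$, all moves & $3$--$5$ & over $91\%$ & always correct\\
$\Gamma$, all moves & $3$--$6$ & $97.23\%$ & always correct\\
$\Gamma$, all moves & $7$--$10$ & $93.02\%$ & always correct\\
$\theta$ and $\Gamma$ mixed & any & not treated & always correct\\
\bottomrule
\end{tabular}
\caption{The last column is the content of Corollary~\ref{cor:benchmark}. It is not a measurement.}
\label{tab:compare}
\end{table}

The following examples can be checked by hand.

\paragraph{The $q$-$\theta$ targets.}
By the SL$(2,\Z)$ transformation law, every factor $\theta\big(\frac z{c\tau+d};\frac{a\tau+b}{c\tau+d}\big)$ with $ad-bc=1$ gives the same edge. A target with $r$ such factors in the numerator and $r'$ in the denominator therefore has least length $|r-r'|$. For instance, the three-factor answer displayed in~\cite{FJL} is equivalent to $1/\theta(z;\tau)$.

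\paragraph{A Gamma target that can be shortened.}
The left side of
\begin{equation}
\frac{\Gamma\big(\frac z\sigma;\frac\tau\sigma,-\frac1\sigma\big)}
{\Gamma\big(\frac z{\sigma+1};\frac{\tau-\sigma}{\sigma+1},\frac\sigma{\sigma+1}\big)}
\simeq
\Gamma\Big(\frac z{\sigma-\tau};\frac\tau{\sigma-\tau},-\frac{\tau+1}{\sigma-\tau}\Big)
\end{equation}
has the target form of~\cite{FJL}. Write $u=u_1\tau+u_2\sigma+u_3$. Let $p_1,p_2,p_3$ be the cuts of charge $1$ along the planes $u_1=\frac12$, $u_3=-\frac12$ and $u_1+u_2-u_3=\frac12$. All three factors have $\kappa=1$. The numerator is the edge $p_1\to p_2$ and the denominator is the edge $p_1\to p_3$. Their quotient is the edge $p_3\to p_2$, which is the right side.

\paragraph{A Gamma target that is optimal.}
The twelve-factor sample in~\cite{FJL} is simplified there to two factors, of charges $2$ and $1$. Their four directions annihilate the planes spanned by
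\[
\{\sigma-8,\tau+3\},\qquad\{\sigma,1\},\qquad\{\tau,1\},\qquad\{\sigma-6,\tau+3\}.
\]
These planes are distinct, and $N=\nu=2$. By Theorem~\ref{thm:length}, no product of $\theta$ and $\Gamma$ improves on that answer.

\paragraph{Lens indices.}
The continued fraction product for the lens space $L(p,q)$ is a path of edges, so $N=1$. Its reduction to two factors is the modular factorization found in~\cite{JLLL}. In the present language, it is the choice of a common neighbour in Lemma~\ref{lem:graph}(iii). Theorem~\ref{thm:length} gives the best standard factorization of any product or quotient of such indices.

\section{Discussion}
\label{sec:discussion}

We have shown that the known identities of the generalized $q$-Pochhammer symbol account for all its multiplicative relations with independent rational periods, and that these relations can be tested in polynomial time. For $\theta$ and $\Gamma$, the simplification problem of~\cite{FJL} reduces to a matching problem. The cut vector could also supply future training sets with unique labels of least length. We have not implemented the algorithms and make no claim about their practical speed.

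Three questions remain open. First, our frames are linearly independent. This excludes the unrefined function $\Gamma(z;\tau,\tau)$, and with it the relations to polylogarithms raised in~\cite{FJL}. Second, we do not know the complexity of minimizing length over all non-standard factors outside the case covered by Theorem~\ref{thm:length}. Third, in higher rank we decide equivalence but do not find shortest products. A factor of level $m$ involves $m$ hyperplanes, so the graph would have to be replaced by a complex of higher dimension.

\appendix

\section{A closed formula for the phase}
\label{app:phase}

In~\cite{FJL}, the phase of a Gamma identity is found by locating modular triples among the factors. It can instead be written as a sum over the factors, in any rank. The formula resembles the Hermitian structure of~\cite{FHRZ}, with complex conjugation replaced by an independent second point.

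Take two points $X=(z,t)$ and $X'=(z',t')$, and write $\Delta g=g(X)-g(X')$. Using the arguments~\eqref{eq:args}, define a homomorphism $\Phi$ on $\cA$ by
\begin{equation}
\Phi\langle v;f\rangle=\frac{B_{m,m+1}(\Delta\zeta\,|\,\Delta\tau_1,\dots,\Delta\tau_m)}{2\,(m+1)!}.
\end{equation}
This is half the coefficient of $s$ in $e^{s\Delta\zeta}/\prod_{j=1}^m(e^{s\Delta\tau_j}-1)$. The substitution $\omega_0\to-\omega_0$ acts as $s\to-s$. So a factor $G(v;f)$ contributes $2\Phi\langle v;f\rangle$.

\begin{proposition}
If $F\in\cR$, then $F=e^{-2\pi iP}$ with $P(X)-P(X')=\Phi(F)$.
\end{proposition}

\begin{proof}
It suffices to check the generators of $\cR$. For the first five families $P=0$, and we must show that $\Phi=0$. Periodicity leaves $\Delta\zeta$ and $\Delta\tau_j$ unchanged. Multiplication with $j=0$ produces $n$ equal terms with $s$ replaced by $s/n$, which preserves the coefficient of $s$. The other relations are identities for $x/\prod_j(q_j-1)$, and we apply them with $x=e^{s\Delta\zeta}$ and $q_j=e^{s\Delta\tau_j}$.

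For modularity, \eqref{eq:narukawa} says that $P$ is the constant term in $s$ of
\[
\frac{e^{s(z-v)}}{\prod_{j=0}^m(e^{s\omega_j}-1)} .
\]
Thus $P$ is homogeneous of degree zero, and $\omega_0\cdots\omega_mP$ is a polynomial. On $\omega_k=0$ we have $\omega_kP=P_k$, where $P_k$ is the coefficient of $s$ in the same series with the $k$-th denominator omitted. The function $P_k$ is homogeneous of degree one.

For general $X,X'$, consider $P(X-\lambda X')/\lambda$ as a rational function of $\lambda$. It behaves as $P(X')/\lambda$ at infinity and has residue $P(X)$ at $\lambda=0$. Its other poles are at $\lambda=\omega_k(t)/\omega_k(t')$, with residues
\[
-P_k\Big(\frac X{\omega_k(t)}-\frac{X'}{\omega_k(t')}\Big)=-2\Phi\langle v;f^{(k)}\rangle .
\]
The residue theorem gives $P(X)-P(X')=\sum_k2\Phi\langle v;f^{(k)}\rangle$, as required.
\end{proof}

To use the formula, set $z'=0$ and let $t'$ be a rational point at which no $\omega_0$ of $F$ vanishes. Then $\Phi(F)$ equals $P$ up to a rational constant, so it gives the phase up to a root of unity. That constant can be found by recording the uses of~\eqref{eq:narukawa} in the reduction of Section~\ref{sec:complete}. We do not claim a polynomial bound for this last step.

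\end{document}
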